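# Threefold thresholds and the Hodge index theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of McKernan and Prokhorov that threefold log canonical thresholds accumulate exactly at the surface thresholds other than one. No boundedness theorem and no ACC theorem is quoted.

## §1 Introduction

This paper gives a new proof of

**1.1 Theorem** (McKernan–Prokhorov [MP04]). *A real number is an accumulation point of the set of three-dimensional log canonical thresholds if and only if it is a two-dimensional log canonical threshold different from one.*

The same argument shows that threefold thresholds satisfy the ascending chain condition (ACC), a theorem of Alexeev. It also allows a boundary with standard coefficients, see (3.3).

Let $X$ be a log canonical variety and $D$ a nonzero effective integral $\mathbb Q$-Cartier divisor. The threshold of $D$ is the largest $t$ for which $(X,tD)$ is log canonical. For instance, the cusp $x^2+y^3=0$ has threshold $5/6$. This is the limit of the thresholds $5/6+1/n$ of the surfaces $x^2+y^3+z^n=0$, $n\ge 6$. The content of (1.1) is that every limit can be obtained in this way, however singular the ambient threefolds are.

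The statement was conjectured by Kollár, see [Kollár97]. Prokhorov found the largest accumulation point [Prokhorov01], and then all those in $[1/2,1]$ [Prokhorov02]. After [MP04], the conjecture was proved in every dimension by Hacon, McKernan and Xu [HMX14], and extended to generalised pairs in [Liu18]. The method of generic limits [dFM09], [Kollár08] treats smooth ambient varieties.

The proof in [MP04] quotes Alexeev's boundedness theorem for log del Pezzo surfaces [Alexeev94]. It first establishes ACC, by extracting two divisors of small log discrepancy, exchanging their coefficients and playing a two ray game. It then identifies the limits. The proof in [HMX14] rests on effective birationality and volume bounds, proved together with ACC by induction on the dimension.

The closest precursor of our argument is [Prokhorov02], which applies adjunction to a curve $E$ with coefficient $1-a$ close to one. This produces an error term $aE^2$, controlled there by Alexeev's theorem and a case analysis for thresholds above $1/2$. Our main observation, (6.3), is that the Hodge index theorem bounds $E^2$ in a few lines, with no assumption on log discrepancies. One divisor of small log discrepancy is then enough. The exchange of coefficients, the two ray game and the preliminary proof of ACC all disappear. All that remains of boundedness is a count of blow ups, (7.1), which we prove in full.

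The other ideas are borrowed. The reduction to lower dimension and the arithmetic of adjunction go back to [Shokurov93] and [Alexeev94]. The device of admitting all coefficients near one appears in [Prokhorov02] and [HMX14, §11]. The outlines of (6.1), (6.4) and (7.2) follow [Prokhorov02]. The description of surface thresholds is known, see [Kuwata99] and [Prokhorov02]. Lemma (7.1) is due to Alexeev, and our proof adapts the counting method of [Alexeev94] and [AM04]; see [Bie26, §2] for much better constants. Rulings are used in [Jiang13] to bound the volume in terms of the log discrepancy. A bound in terms of the coefficients, obtained by other means, is [HMX14, Theorem B].

## §2 Outline of the proof of (1.1)

Suppose that threefold thresholds $t$ approach a number $c$ which is not a surface threshold, or that they approach $c$ from below. By adjunction, each $t$ gives a curve or a surface with $K+\Delta\equiv 0$, whose coefficients have the form $(m-1+kt)/m$.

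Call a coefficient special if it involves $t$, or if it lies in $(1-\epsilon,1)$. Our assumption on $c$ implies that, for a fixed small $\epsilon$, no such pair of dimension one has a special coefficient. This rules out fibrations and components of coefficient one. We are left with a klt surface $(S,\Delta)$ of Picard number one.

Let $F$ be a general fibre of a ruling of the minimal resolution of $S$. We would like to restrict to $F$, but the coefficients of the exceptional curves meeting $F$ are unknown. However, if $K_S^2$ is large, the Hodge index theorem makes all these curves very negative. Their coefficients are then special, which is impossible. So $K_S^2$ is bounded.

The error term $aE^2$ is therefore small when $a$ is small, and adjunction to $E$ shows that no coefficient on the minimal resolution is close to one. Counting blow ups then bounds the denominators in the equation $(K_S+\Delta)\cdot F=0$. This leaves finitely many values of $t$.

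## §3 Definitions and precise statements

The ground field is algebraically closed of characteristic zero. Varieties are normal and quasi-projective, and boundaries have rational coefficients. We use the terminology of [KM98].

**3.1 Definition.** The *standard* numbers are $1$ and $(m-1)/m$, for integers $m\ge1$.

Let $T_n$ be the set of thresholds in dimension $n$, as in §1. Let $H_n$ be the set of thresholds at the origin of hypersurfaces through the origin of $\mathbb A^n$. Let $\widehat T_n$ be the set of numbers
$$\max\{\,t \mid (X,B+tD)\text{ is lc}\,\},$$
where $(X,B)$ is an lc pair of dimension $n$ with standard coefficients and $D$ is as before. Thus $H_n\subset T_n\subset \widehat T_n\subset[0,1]\cap\mathbb Q$.

**3.2 Definition.** Let $N$ be the set of $c\in(0,1]$ for which there is a relation
$$\sum_j\frac{m_j-1+k_jc}{m_j}=2,$$
with integers $m_j\ge1$ and $k_j\ge0$, where every $k_jc\le1$ and some $k_j>0$.

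Allowing further terms equal to $1$ does not change $N$, since $1=\frac12+\frac12$.

**3.3 Theorem.**

1. $H_2=\widehat T_2\setminus\{0\}=N$.
2. *Every element of $N\setminus\{1\}$ is an accumulation point of $H_3$.*
3. *If distinct numbers $t_i\in\widehat T_3$ converge to $c>0$, then $c\in N$, and $t_i>c$ for all large $i$. In particular $c\neq1$, and $\widehat T_3$ satisfies ACC.*

*Proof of (1.1), given (3.3).* For positive numbers this is immediate. Zero is the limit of the thresholds $1/k$. It is also the threshold of a hyperplane section through the vertex of the cone over a smooth plane cubic. ∎

By (3.3), the positive accumulation points are unchanged if we require $X$ to be $\mathbb Q$-factorial or klt, or if we allow a reduced boundary.

Besides the classical theory of smooth surfaces and the basic properties of pairs in [KM98], we use the following facts.

**3.4 Dlt modifications** [HMX14, 3.3.1]. If $(X,\Delta)$ is lc, there is a projective birational morphism $f\colon X'\to X$ such that $(X',\Delta')$ is $\mathbb Q$-factorial dlt and $K_{X'}+\Delta'=f^*(K_X+\Delta)$. Here $\Delta'$ is the strict transform of $\Delta$ plus the reduced exceptional divisor. We need this only in dimensions two and three.

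**3.5 Adjunction** [K+92, 16.6 and Ch. 17]. Let $(X,E+\sum b_jB_j)$ be a $\mathbb Q$-factorial lc pair, with $E$ and the $B_j$ distinct prime divisors and $b_j>0$. Let $\nu\colon E^\nu\to E$ be the normalisation. There is an lc pair $(E^\nu,B_E)$ with
$$K_{E^\nu}+B_E\sim_{\mathbb Q}\nu^*\Big(K_X+E+\sum b_jB_j\Big).$$
Let $P$ be a prime divisor on $E^\nu$. Either $P$ has coefficient one in $B_E$ and no $B_j$ contains $\nu(P)$, or its coefficient is
$$\frac{m-1+\sum k_jb_j}{m}.$$
Here $m\geq 1$ and $k_j\ge0$ are integers, and $k_j>0$ exactly when $B_j$ contains $\nu(P)$.

**3.6 Surfaces** [KM98, Ch. 3–5], [K+92, 17.10]. The minimal model program (MMP) holds for projective dlt surface pairs. A klt surface is $\mathbb Q$-factorial with rational singularities. Any one exceptional curve of its minimal resolution can be extracted by a projective birational morphism. A projective klt surface with $-K$ ample is rational, by Kawamata–Viehweg vanishing and Castelnuovo's criterion.

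**3.7 Sums** [Kollár97, 8.21]. If $h(x,y)$ has threshold $c$ at the origin, then $h(x,y)+z^n$ has threshold $\min(1,c+1/n)$.

## §4 Arithmetic of the coefficients

**4.1 Definition.** A *parameter* is a rational number $t\in(0,1)$ such that $1/t$ is not an integer. Fix a parameter $t$ and a number $0\le\epsilon\le\min(t,1/2)$. A number $b\le1$ is *special* if
$$1-\epsilon<b<1\qquad\text{or}\qquad b=\frac{m-1+kt}{m}\quad\text{for some integers } m,k\ge1.$$
It is *admissible* if it is standard or special.

A pair is *admissible* if it is lc and its coefficients are admissible. A component of the boundary is *special* if its coefficient is. A *special pair* is a projective admissible pair $(X,\Delta)$ which has a special component and satisfies $K_X+\Delta\equiv0$. According to the dimension, we speak of special curves and special surfaces. We write "$(t,\epsilon)$-special" when necessary.

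Special numbers are less than one, because $1/t$ is not an integer. Nonzero admissible numbers are at least $\min(t,1/2)\ge\epsilon$. A $(t,0)$-special pair is also $(t,\epsilon)$-special.

**4.2 Lemma.** *In (3.5), if the pair on $X$ is admissible, then so is $(E^\nu,B_E)$. If a special component $B_j$ contains $\nu(P)$, then $P$ is special.*

*Proof.* The map $s\mapsto(m-1+s)/m$ preserves standard numbers and special numbers. So it is enough to consider a sum $s=b_1+\dots+b_r\le1$ of $r\ge2$ nonzero admissible numbers. We must show that $s$ is admissible, and special if some $b_j$ is.

Each $b_j$ is less than one and at most $1-\epsilon$. So $b_j=(m_j-1+k_jt)/m_j$, where we take $k_j\ge1$ if $b_j$ is special and $k_j=0$ otherwise. If two of the $m_j$ exceed one, then $s=\frac12+\frac12$ and $k_1=k_2=0$. Otherwise we may assume that $m_j=1$, and hence $k_j\geq 1$, for all $j\ge2$. Then $s=(m_1-1+kt)/m_1$ with $k=k_1+m_1(k_2+\dots+k_r)\ge1$. ∎

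**4.3 Definition.** Let $t$ be a parameter and $0<\epsilon\le\min(t,1/2)$. *Condition $G(t,\epsilon)$* is the following: if a sum of admissible numbers lies in $[2,2+\epsilon)$, then it equals $2$ and none of its terms is special.

**4.4 Lemma.** *Assume $G(t,\epsilon)$. Then*

1. *there is no special curve, and*
2. *there is no projective admissible pair $(C,B)$ of dimension one with $0<\deg(K_C+B)<\epsilon$.*

*Proof.* For $C=\mathbb P^1$ this is the definition. If $C$ has positive genus, then either $K_C\equiv0$ and $B=0$, or $\deg(K_C+B)\ge\epsilon$. ∎

**4.5 Lemma.** *Let $t_i$ be parameters converging to $c>0$. Suppose that $c\notin N$, or that $t_i<c$ for all $i$. Then there is an $\epsilon>0$ such that $G(t_i,\epsilon)$ holds for all large $i$.*

*Proof.* Otherwise, after passing to a subsequence, there are $\epsilon_i\to0$ and sums $\sum_jb_{ij}\in[2,2+\epsilon_i)$ violating $G(t_i,\epsilon_i)$. Nonzero terms are at least $\min(t_i,1/2)$. So we may assume that the number of terms is constant and that $b_{ij}\to\beta_j$. Then $\sum\beta_j=2$.

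Suppose that $\beta_j<1$. For large $i$ we can write $b_{ij}=(m_j-1+k_jt_i)/m_j$, with $k_j\ge1$ if $b_{ij}$ is special and $k_j=0$ otherwise. Since $m_j\le1/(1-b_{ij})$ and $k_j\le1/t_i$, we may assume that $m_j$ and $k_j$ do not depend on $i$. If $k_j>0$, the relation $\sum\beta_j=2$ shows that $c\in N$. By hypothesis we then have $t_i<c$, so $b_{ij}<\beta_j$. If $k_j=0$, then $b_{ij}=\beta_j$.

If $\beta_j=1$, then certainly $b_{ij}\le\beta_j$. As $\sum_j b_{ij}\ge2=\sum\beta_j$, we must have $b_{ij}=\beta_j$ for every $j$. So the sum is $2$, and each term either equals $1$ or has $k_j=0$. Thus no term is special, a contradiction. ∎

## §5 From thresholds to special pairs

**5.1 Lemma.** *Let $(X,\Delta)$ be an admissible pair of dimension $n=2$ or $3$. Let $D$ be an effective $\mathbb Q$-Cartier divisor supported on special components of $\Delta$. Suppose that $(X,\Delta+sD)$ is not lc for any $s>0$.*

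*Then there is a special pair of positive dimension less than $n$.*

*Proof.* Take $f\colon X'\to X$ as in (3.4), so that $(X',\Delta')$ is admissible. Write $f^*D=D'+R$, where $D'$ is the strict transform and $R\ge0$ is exceptional. The components of $D'$ have coefficient less than one in $\Delta'$, so they contain no lc centre of this dlt pair. Hence $(X',\Delta'+sD')$ is lc for small $s>0$. It follows that $R\ne0$.

Let $Z$ be an irreducible component of $f(\operatorname{Supp}R)$. Shrinking $X$ about the generic point of $Z$, we may assume that each component $E$ of $R$ maps onto $Z$, and so does each component of $E\cap \operatorname{Supp} D'$.

If $D'$ were disjoint from $R$, then $R$ would have degree zero on all contracted curves in its support. It would then be $f$-nef, contrary to the negativity lemma [KM98, 3.39]. So $D'$ meets some component $E$ of $R$. The intersection is a divisor on $E$, as $D'$ is $\mathbb Q$-Cartier.

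By (4.2), adjunction gives an admissible pair $(E^\nu,B_E)$, numerically trivial over $Z$, with a special component dominating $Z$. If $Z$ is a point, this is the required pair. Otherwise $E^\nu$ is a surface and $Z$ is a curve. We then restrict to a connected component of a general fibre which meets the special component. ∎

**5.2 Corollary.** *If $n=2$ or $3$ and $t\in\widehat T_n$ is a parameter, then there is a $(t,0)$-special pair of positive dimension less than $n$.*

*Proof.* Apply (5.1) to $\Delta=B+tD$. The coefficient of a component of $D$ is $(m-1)/m+lt=(m-1+mlt)/m$ with $l\ge1$, which is special. ∎

*Proof of (3.3.1) and (3.3.2).* The set $N$ contains every $1/k$, by the relation with $2k$ terms equal to $1/k$. A special curve is a copy of $\mathbb P^1$ with coefficients adding up to $2$. So (5.2) gives $H_2\subset\widehat T_2\setminus\{0\}\subset N$.

Conversely let $c\in N$, so that
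$$c\sum\frac{k_j}{m_j}=2-\sum\Big(1-\frac1{m_j}\Big)>0.$$
At most three of the $m_j$ exceed one. If three do, they are $(2,2,m)$, $(2,3,3)$, $(2,3,4)$ or $(2,3,5)$. The right hand side is then $2/M$, where $M=2m$, $12$, $24$ or $60$ is divisible by every $m_j$. Hence $c=2/d$ for an integer $d$, and we may use instead the relation with $d$ terms equal to $c$.

So we may assume that $m_j=1$ for $j\ge3$. Putting $k=\sum_{j\ge3}k_j$, we have
$$c\Big(k+\frac{k_1}{m_1}+\frac{k_2}{m_2}\Big)=\frac1{m_1}+\frac1{m_2}.$$
Let $h=x^{k_1}y^{k_2}(x^{km_1}+y^{km_2})$. Any smooth toric modification of $\mathbb A^2$ whose fan contains the ray through $(1/m_1,1/m_2)$ is a log resolution of $h$. With respect to $c\operatorname{div}(h)$, the toric divisor with weights $(u,v)$ has log discrepancy
$$u+v-c\big(k_1u+k_2v+k\min(m_1u,m_2v)\big).$$
This function vanishes on that ray, is linear on each side of it, and is nonnegative on the two axes. The remaining components have coefficient $c\le1$. So $h$ has threshold $c$, which proves (3.3.1). Now (3.3.2) follows from (3.7). ∎

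## §6 The Hodge index trick

Throughout this section we assume $G(t,\epsilon)$.

**6.1 Lemma.** *Let $(S,\Delta)$ be a special surface and $C$ a special component. Then $(S,\Delta)$ is klt, and there is a birational morphism $S\to S'$, not contracting $C$, such that $S'$ has Picard number one. With the pushforward of $\Delta$, $S'$ is again a klt special surface.*

*Proof.* Pass to a dlt modification $(S_0,\Delta_0)$, and let $b$ be the coefficient of $C$. Run the MMP for $K_{S_0}+\Delta_0-bC\equiv-bC$. The curve $C$ is positive on each ray of this MMP, so it is never contracted by a birational step. Each step is crepant for $K_{S_0}+\Delta_0$, so we have a special surface at every stage.

The MMP ends with a Mori fibre space on whose fibres $C$ is positive. If the base were a curve, the general fibre would be a special curve, contrary to (4.4.1). So we end with Picard number one.

Suppose that $\Delta_0$ has a component $E$ of coefficient one. Then $E$ meets $C$ at some stage, either when $E$ is about to be contracted or on the last surface. By (4.2), adjunction to $E$ gives a special curve, which is again impossible. Hence $\lfloor\Delta_0\rfloor=0$. It follows that $S_0=S$ and that $(S,\Delta)$ is klt. ∎

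We fix some notation for the rest of the section. Let $(S,\Delta)$ be a special surface of Picard number one. It is klt and $-K_S$ is ample, so $S$ is rational. Let $\pi\colon Y\to S$ be the minimal resolution, and put
$$K_Y+\Gamma=\pi^*(K_S+\Delta),\qquad L=-\pi^*K_S.$$
Both $\Gamma$ and $-K_Y-L$ are effective. If $Y=\mathbb P^2$, let $F$ be a line, so that $L\cdot F=3$. Otherwise let $F$ be a general fibre of a ruling $Y\to\mathbb P^1$, so that
$$0<L\cdot F\le-K_Y\cdot F=2.$$
Every curve $C$ on $S$ is ample, so $\pi^*C\cdot F>0$.

**6.2 Lemma.** *Let $Y$ be any smooth projective surface and $\Gamma\ge0$ a divisor with $K_Y+\Gamma\equiv0$. If an irreducible curve $E$ has coefficient $1-a$ in $\Gamma$, then $aE^2\ge-2$.*

*Proof.* We have $-2\le(K_Y+E)\cdot E\le(K_Y+\Gamma+aE)\cdot E=aE^2$. ∎

**6.3 Proposition.** $K_S^2\le8/\epsilon$.

*Proof.* Suppose that $K_S^2>8/\epsilon$. As $8/\epsilon\ge16$, we have $Y\ne\mathbb P^2$. Let $E$ be a $\pi$-exceptional curve with $E\cdot F>0$. The class $(E\cdot F)L-(L\cdot F)E$ is orthogonal to $F$, and $F^2=0$. So its square is at most zero, by the Hodge index theorem. Since $L\cdot E=0$, this says that
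$$-E^2\ \ge\ \frac{(E\cdot F)^2}{(L\cdot F)^2}\,L^2\ \ge\ \frac{K_S^2}4\ >\ \frac2\epsilon.$$
By (6.2), and because $(S,\Delta)$ is klt, the coefficient of $E$ in $\Gamma$ lies in $(1-\epsilon,1)$.

Thus every exceptional curve meeting $F$ has a special coefficient, and $(F,\Gamma|_F)$ is admissible. Let $C$ be a special component of $\Delta$. As $\pi^*C\cdot F>0$, the curve $F$ meets either the strict transform of $C$ or an exceptional curve. In both cases $(F,\Gamma|_F)$ is a special curve, contrary to (4.4.1). ∎

**6.4 Proposition.** *Every coefficient of $\Gamma$ is at most $1-\delta$, where $\delta=\epsilon^2/32$.*

*Proof.* Suppose that a curve $E$ on $Y$ has coefficient $1-a$ with $a<\delta$. Since $a>0$, this coefficient is special. Extract $E$ if it is exceptional, and apply (6.1) with $C=E$. We obtain a special surface $(S',(1-a)E+B)$ of Picard number one, where $E$ is not a component of $B$.

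Let $s\ge1-a$ be the largest number such that $(S',sE+B)$ is lc. If $s<1$, then $s$ is special, and (5.1) with $D=E$ gives a special curve. So $s=1$. By (4.2), adjunction gives an admissible pair $(E^\nu,B_E)$ with
$$\deg(K_{E^\nu}+B_E)=(K_{S'}+E+B)\cdot E=aE^2>0.$$
Now $-K_{S'}\equiv(1-a)E+B$ and $1-a\ge1/2$. Applying (6.3) to $S'$, we get $E^2\le4K_{S'}^2\le32/\epsilon$. Hence $0<aE^2<\epsilon$, contrary to (4.4.2). ∎

## §7 Proof of (3.3.3)

**7.1 Lemma.** *Fix $0<\delta\le1$. Let $Y$ be a smooth projective rational surface and $\Gamma\ge0$ a divisor with coefficients at most $1-\delta$, such that $K_Y+\Gamma\equiv0$.*

*Then the Picard number of $Y$ is bounded in terms of $\delta$.*

*Proof.* Write $1-a(E)$ for the coefficient of a curve $E$ in $\Gamma$, so that $\delta\le a(E)\le1$. By (6.2), every irreducible curve on $Y$ has self-intersection at least $-2/\delta$. We may assume that $Y$ is obtained from a Hirzebruch surface $\mathbb F_n$ by blowing up points, possibly infinitely near. Then $n\le2/\delta$.

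Let $\Gamma_0\equiv-K_{\mathbb F_n}$ be the pushforward of $\Gamma$. Intersect it with the ample class of the minimal section plus $n+1$ fibres. This shows that its coefficients add up to at most $n+4\le6/\delta$. Hence its strict transform $\Gamma'$ on $Y$ satisfies $\Gamma'^2\ge-12/\delta^2$. For each centre $p$ of a blow up, let $\mu_p$ be the multiplicity at $p$ of the strict transform of $\Gamma_0$. Then
$$\sum_p\mu_p^2=\Gamma_0^2-\Gamma'^2\le8+\frac{12}{\delta^2}\le\frac{20}{\delta^2}.$$
So at most $M=80/\delta^4$ centres have $\mu_p\ge\delta/2$. Multiplicities do not increase on passing to infinitely near points, so we may blow up these centres first. The exceptional locus then has at most $M$ nodes.

Let $p$ be a later centre, so that $\mu_p<\delta/2$. The coefficient of its exceptional curve $E_p$ is the multiplicity at $p$ of the pushforward of $\Gamma$, minus one. This coefficient is nonnegative, whereas $\mu_p+(1-\delta)<1$. Hence $p$ lies on two exceptional curves $E'$ and $E''$, and
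$$a(E_p)=a(E')+a(E'')-\mu_p>\max\big(a(E'),a(E'')\big)+\delta/2.$$
Thus a chain of later centres, each lying on the exceptional curve of the one before, has length less than $2/\delta$. Only nodes are blown up, and each blow up replaces one node by two. So there are at most $2^{2/\delta}M$ later centres. ∎

**7.2 Proposition.** *Fix $\epsilon>0$. There are only finitely many parameters $t$ such that $G(t,\epsilon)$ holds and a $(t,0)$-special surface exists.*

*Proof.* Apply (6.1) to a $(t,0)$-special component. This gives a $(t,0)$-special surface $(S,\Delta=\sum b_jC_j)$ of Picard number one, with all $b_j>0$. We use the notation of §6.

By (6.4), (7.1) and (6.2), the size and the entries of the intersection matrix of the $\pi$-exceptional curves are bounded in terms of $\epsilon$. (The matrix is negative definite, so it is enough to bound its diagonal.) Let $r$ be the absolute value of its determinant, with $r=1$ if $S$ is smooth. Then $r$ is bounded, and by Cramer's rule $r\pi^*W$ is integral for every integral divisor $W$ on $S$.

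Intersecting $\pi^*\Delta\equiv L$ with $rF$, we obtain
$$\sum_jd_j\,\frac{m_j-1+k_jt}{m_j}=d.$$
Here $b_j=(m_j-1+k_jt)/m_j$ with some $k_j>0$, and $d_j=r\pi^*C_j\cdot F$ and $d=rL\cdot F\le3r$ are positive integers. Since $\epsilon\le b_j\le1-\delta$ and $t\ge\epsilon$, we have
$$\sum d_j\le3r/\epsilon,\qquad m_j\le1/\delta,\qquad k_j\le1/\epsilon.$$
So $t$ satisfies one of finitely many linear equations, in each of which $t$ has a positive coefficient. ∎

*Proof of (3.3.3).* After discarding finitely many terms, every $t_i$ is a parameter different from $c$. Suppose that the conclusion fails. Then either $c\notin N$ or, after passing to a subsequence, $t_i<c$ for all $i$. By (4.5), there is an $\epsilon>0$ such that $G(t_i,\epsilon)$ holds for all large $i$.

By (5.2), for each such $i$ there is a $(t_i,0)$-special curve or surface. Curves are excluded by (4.4.1). So by (7.2) the $t_i$ take only finitely many values, a contradiction. ∎

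## Bibliography

[Alexeev94] V. Alexeev, *Boundedness and $K^2$ for log surfaces*, Internat. J. Math. 5 (1994), 779–810.

[AM04] V. Alexeev and S. Mori, *Bounding singular surfaces of general type*, in Algebra, Arithmetic and Geometry with Applications, Springer, 2004, 143–174.

[Bie26] P. Bie, *Sharp volume bounds in Picard number one and polynomial bounds for log Calabi–Yau surfaces*, arXiv:2609.23763.

[dFM09] T. de Fernex and M. Mustață, *Limits of log canonical thresholds*, Ann. Sci. Éc. Norm. Supér. 42 (2009), 491–515.

[HMX14] C. Hacon, J. McKernan and C. Xu, *ACC for log canonical thresholds*, Ann. of Math. 180 (2014), 523–571.

[Jiang13] C. Jiang, *Bounding the volumes of singular weak log del Pezzo surfaces*, arXiv:1305.6435.

[K+92] J. Kollár et al., *Flips and abundance for algebraic threefolds*, Astérisque 211 (1992).

[Kollár97] J. Kollár, *Singularities of pairs*, in Algebraic Geometry, Santa Cruz 1995, Proc. Sympos. Pure Math. 62, Part 1, 1997, 221–287.

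[Kollár08] J. Kollár, *Which powers of holomorphic functions are integrable?*, arXiv:0805.0756.

[KM98] J. Kollár and S. Mori, *Birational geometry of algebraic varieties*, Cambridge University Press, 1998.

[Kuwata99] T. Kuwata, *On log canonical thresholds of reducible plane curves*, Amer. J. Math. 121 (1999), 701–721.

[Liu18] J. Liu, *Accumulation point theorem for generalized log canonical thresholds*, arXiv:1810.12381.

[MP04] J. McKernan and Yu. Prokhorov, *Threefold thresholds*, Manuscripta Math. 114 (2004), 281–304.

[Prokhorov01] Yu. Prokhorov, *A note on log canonical thresholds*, arXiv:math/0102090.

[Prokhorov02] Yu. Prokhorov, *On log canonical thresholds, II*, Comm. Algebra 30 (2002); arXiv:math/0104251.

[Shokurov93] V. V. Shokurov, *3-fold log flips*, Russian Acad. Sci. Izv. Math. 40 (1993), 95–202.
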